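# VIRIAL EXPANSION OF THE GAS WITH EXCITED ATOMS TO ALL ORDERS: ITS ACCURACY AND ITS DIVERGENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gas of hard two-level atoms with a given fraction of excited ones is considered. The resonance interaction in this gas is not integrable, and the cluster expansion has so far been carried up to three-atom groups. For the isotropic model that conserves the number of excitations, we prove that the pressure and all virial coefficients exist in the thermodynamic limit. The virial series is asymptotic and, suitably truncated, gives the pressure with an error $\exp(-\mathrm{const}/\rho)$. At large order $B_n\sim(-1)^{n+1}KA^n\,n!$, and both constants are found explicitly. The series therefore diverges at every density and temperature whenever both electronic states are populated. Corresponding results are obtained for the pair distribution function.

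---

The force between two identical neutral atoms depends on their electronic states. If both are in the ground state, the dipole coupling acts only in second order and gives the van der Waals law $R^{-6}$. If one is excited, the excitation can pass to the other at no cost in energy, and the degenerate level splits by an amount proportional to $R^{-3}$. This resonance interaction is not integrable in three dimensions, and in a group of many atoms its levels are not sums of pair terms.

Mal'nev and Pekar [1] observed that excitations often outlive translational relaxation. A partially excited gas (PEG) then has an equation of state at fixed concentrations $c_0,c_1$ of ground-state and excited atoms. Derzhko, Levitskii and Chernyavskii [2] obtained its second and third virial coefficients and the corresponding terms of the pair distribution function. Later work, such as the theory of photonucleation [3], builds on this low-order equation of state.

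To our knowledge it has not been established whether all higher coefficients are finite, or whether the series describes the pressure. The standard convergence theorems [4,5], and a recent one for long-range quantum spins [6], require an integrable interaction. Results for the classical dipole gas [7] concern a kernel with bounded Fourier transform, whereas the transform of the isotropic kernel of [2] has a logarithmic singularity. Here we settle both questions for the model defined below and determine the coefficients at large order.

We use the separation into a short-range reference system and long-range lines, as in Lebowitz, Stell and Baer [8]. Factorial growth from integrals of powers of a logarithm is known in field theory as a renormalon [9]. The main difficulty is to prove that the remaining graphs do not cancel this growth. We do so by letting the range of the reference system increase with the order.

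As in [2], the atoms are classical hard spheres of radius $\sigma$, with levels $E_0,E_1$ and transition dipole moment $d$. We set $2\sigma=1$ and write $v=4\pi\sigma^3/3$. Let $S_i^\pm$ excite and de-excite atom $i$, and put $\hat n_i=S_i^+S_i^-$ and $X_{ij}=S_i^+S_j^-+S_i^-S_j^+$. The interaction is $\beta H=\sum_{i<j}h_{ij}$, where

$$h_{ij}=J(R_{ij})X_{ij}+W(R_{ij})(\hat n_i+\hat n_j-1),\qquad J(R)=\beta d^2/R^3. \tag{1}$$

Take $W=\beta(E_1-E_0)(\sqrt{1+\alpha^2}-1)$ with $\alpha=d^2/[R^3(E_1-E_0)]$. Then the eigenvalues $-W,\pm J,W$ are exactly the two-atom levels of [2] multiplied by $\beta$. We use only that $W$ is real and $|W|\le CR^{-6}$ for $R\geq1$.

In larger groups, (1) keeps the many-atom resonance levels in full. It omits the non-additive corrections of second and higher order in $\alpha$ that come from processes changing the number of excitations. The numbers $N_1=\sum\hat n_i$ and $N_0=N-N_1$ are thus conserved in groups of any size. The *PEG grand partition function* in a cube $\Lambda$ is

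$$\Xi=\sum_N\frac1{N!}\int_{\Lambda^N}\theta\;\mathrm{Tr}\big[z_0^{N_0}z_1^{N_1}e^{-\beta H}\big]\,d\mathbf R_1\cdots d\mathbf R_N,\qquad P_\Lambda=\frac{\ln\Xi}{|\Lambda|}. \tag{2}$$

Here $\theta$ is the indicator that all $R_{ij}\ge1$, and one-atom factors are absorbed in the activities.

The two-atom levels do not fix the sign of $J$, but the opposite sign has no thermodynamic limit. To see this, confine one atom to each ball of radius $1/2$ centred on $2\mathbb Z^3$, with internal state $(|0\rangle+|1\rangle)/\sqrt2$. For $J<0$ the mean energy per atom is at most $-\mathrm{const}\cdot\ln|\Lambda|$, so $P_\Lambda\to\infty$ by the variational principle.

Let $b_n(z)$ be the infinite-volume limit of the part of $P_\Lambda$ that has degree $n$ in $(z_0,z_1)$. Formal elimination of $z$ from $\rho c_\nu=z_\nu\partial_\nu\sum_nb_n$, $\nu=0,1$, turns $\sum_n b_n$ into the virial series $\sum_nB_n(\beta,c_0,c_1)\rho^n$, with $B_1=1$. The formal free energy is

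$$f=\sum_\nu\rho c_\nu\ln z_\nu-\sum_nb_n(z)=\sum_\nu\rho c_\nu(\ln\rho c_\nu-1)+\sum_{n\ge2}\frac{B_n\rho^n}{n-1}. \tag{3}$$

Since the first expression is stationary in $z$, a variation of the $b_n$ changes $f$ at fixed densities by $-\sum\delta b_n(z)$.

To treat the pair distribution function $F_2=\sum_{n\ge2}\rho^{n-2}F_2^{(n)}$, add $\varepsilon\varphi(R_{ij})$ to (1). Here $\varphi$ is real, bounded and compactly supported in $R\ge1$. The mean of $\sum_{i<j}\varphi(R_{ij})$ per unit volume is $\langle\varphi\rangle=\frac12\rho^2\int\varphi F_2$. By (3), its expansion coefficients are
$$\Phi_n=\tfrac12\int\varphi F_2^{(n)}d\mathbf R=\frac{\partial_\varepsilon B_n|_{\varepsilon=0}}{n-1}.$$

*Theorem 1. The limit $\beta p=P=\lim P_\Lambda$ exists for all $z_0,z_1>0$, and all $b_n$ and $B_n$ exist. Let the activities be sufficiently small, and let $\rho c_0,\rho c_1,\langle\varphi\rangle$ be limits of the finite-volume means along any sequence of growing cubes. Then, for every $M\ge2$,*

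$$\Big|\beta p-\sum_{n<M}B_n\rho^n\Big|+\Big|\langle\varphi\rangle-\sum_{2\le n<M}\Phi_n\rho^n\Big|\le C^MM!\,\rho^M, \tag{4}$$

*with $C$ independent of $M$, $\rho$ and the concentrations. For $M=\lfloor1/(C\rho)\rfloor$ the error is $O(e^{-1/(2C\rho)})$.*

The second result involves the logarithmic mean $\mathcal L(x,y)=\int_0^1x^ty^{1-t}dt=(x-y)/\ln(x/y)$. Put

$$\chi=\mathcal L(c_0,c_1),\qquad\chi_\nu=c_\nu\,\partial_\nu\mathcal L(c_0,c_1),\qquad A=\frac{4\pi}3\beta d^2\chi,$$

so that $\chi_0+\chi_1=\chi$. Define

$$\begin{aligned}D(R)={}&\mathcal L(c_0^2e^{W},c_0c_1e^{-J})+\mathcal L(c_0c_1e^{-J},c_1^2e^{-W})\\&-\chi_0(c_0e^W+c_1\cosh J)-\chi_1(c_0\cosh J+c_1e^{-W}),\\ \Theta={}&\int_{R\ge2\sigma}\big[D(R)+\chi^2J(R)\big]\,d\mathbf R .\end{aligned} \tag{5}$$

The integrand of $\Theta$ is $O(R^{-6})$.

*Theorem 2. For every $\beta>0$, $d\ne0$ and $0<c_1<1$, as $n\to\infty$,*

$$B_n=(-1)^{n+1}\,\frac{e^{3-3\gamma_E}}{36\pi v}\,e^{-\Theta/(A\chi)}\,A^n\,n!\,\big[1+o(1)\big], \tag{6}$$

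$$\Phi_n=\frac{B_n}{n}\Big[\frac1{A\chi}\int\varphi D\,d\mathbf R+o(1)\Big], \tag{7}$$

*where $\gamma_E$ is Euler's constant.*

In the derivations, $C$ denotes large constants and $\delta$ small ones, which may change from line to line. The cluster estimates are uniform for complex $|\varepsilon|\le1$. Variational inequalities are used only for real parameters.

We begin by *splitting the resonance interaction into scales*. With $g=4\pi\beta d^2$,

$$J=\int_{-\infty}^\infty j_s\,ds,\qquad j_s(R)=g\pi^{-3/2}e^{-3s}\exp(-R^2e^{-2s}),\qquad\int j_s\,d\mathbf R=g.$$

For $\ell\ge1$ let $J^<=\int_{-\infty}^\ell j_s\,ds$ and $J^>=J-J^<$. Then $0\le J^>\le Ce^{-3\ell}$ and $\int_{R\ge1}J^<\le g\ell+C$. Each $j_s$ is positive definite, so

$$\sum_{i<j}j_s(R_{ij})X_{ij}=\sum_{i,j}j_s(R_{ij})S_i^+S_j^--j_s(0)N_1\ge-Ce^{-3s}N. \tag{8}$$

The reference interaction $h^\ell_{ij}$ is (1) with $J$ replaced by $J^<$. Inside the core its value does not affect (2), and there we define it as $X_{ij}\int_0^\ell j_s\,ds+K_0$.

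For a suitable constant $K_0$, and for all configurations including overlapping ones,

$$\mathrm{Re}\sum_{i<j}h_{ij}^\ell\ge-CN\quad\text{uniformly in }\ell. \tag{9}$$

Indeed, (8) controls the scales $0\le s\le\ell$. What remains is $K_0\mathbf 1_{R<1}$ and a term of norm at most $CR^{-6}\mathbf 1_{R\ge1}$. Divide space into cubes of side $1/2$ with occupation numbers $m_Q$, as in [4]. The two terms are bounded below by $\frac12K_0\sum m_Q(m_Q-1)$ and $-C\sum m_Q^2$, which gives (9) for $K_0=2C$.

Next we introduce *clusters with inserted operators*. Let $Y$ be a group of $k$ atoms. Let $I$ be a list of operators $O_1,\dots,O_p$ of the form $S_i^\pm$, $i\in Y$, with times $0\le t_1\le\dots\le t_p\le1$. Put

$$\psi_\ell(Y;I)=\theta\,\mathrm{Tr}\big[e^{-(1-t_p)\mathcal H}O_p\cdots O_2\,e^{-(t_2-t_1)\mathcal H}O_1\,e^{-t_1\mathcal H}\big],$$

where $\mathcal H=\sum h^\ell_{ij}-N_0\ln z_0-N_1\ln z_1$. The activities may be complex, and $|z|=\max_\nu|z_\nu|$. The connected functions $u_\ell$ are defined by

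$$\psi_\ell(Y;I)=\sum_{\text{partitions of }Y}\ \prod_{\text{blocks }B}u_\ell(B;I_B), \tag{10}$$

where $I_B$ is the part of $I$ acting on $B$.

*Lemma. The function $u_\ell(Y;I)$ vanishes unless $I$ contains equally many $S^+$ and $S^-$. Moreover $|u_\ell(Y;I)|\le|z|^kU_k$, where $U_k$ is a translation-invariant function of the positions, independent of $I$, with*

$$\frac1{k!}\int U_k\,d\mathbf R_2\cdots d\mathbf R_k\le C^k\ell^{k-1}. \tag{11}$$

*Proof.* Conservation of $N_1$ gives the first statement for $\psi_\ell$. It passes to $u_\ell$ because every partition of an unbalanced list has an unbalanced block.

For the bound we use the forest formula [10]. For a smooth function $F$ of variables $w_{ij}\in[0,1]$, it reads

$$F(\mathbf 1)=\sum_{\text{forests }T}\int_{[0,1]^T}dx\,\Big(\prod_{ij\in T}\partial_{w_{ij}}\Big)F\big(w^T(x)\big).$$

Here $w^T_{ij}(x)$ is the minimum of $x$ along the path from $i$ to $j$ in $T$, and is zero if there is no such path. The matrix $w^T$ is a convex combination of indicator matrices of partitions.

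Apply the formula to $\psi_\ell$, with $h_{ij}^\ell$ replaced by $w_{ij}h^\ell_{ij}$ and $\theta$ by $\prod(1-w_{ij}\mathbf 1_{R_{ij}<1})$. Each term factorizes over the components of $T$, so $u_\ell$ is the sum over spanning trees.

By convexity, (9) holds for the interpolated interaction. The trace with its exponentials therefore costs at most $(C|z|)^k$. Each derivative costs at most $\mathbf 1_{R_{ij}<1}+\|h^\ell_{ij}\|$, whose integral is at most $C\ell$. There are $k^{k-2}\le e^kk!$ trees, and (11) follows. ∎

We can now *prove Theorem 1*. The reference cluster integrals are $b_n^\ell=\frac1{n!}\int u_\ell(\{1,\dots,n\};\emptyset)$, with one position fixed. Differentiate (10) in $\ell$. By the Lemma, the two operators brought down must lie in the same block, so

$$\partial_\ell u_\ell(Y;\emptyset)=-\sum_{i\ne j}j_\ell(R_{ij})\,u_\ell(Y;S_i^+,S_j^-),$$

with the operators at equal times. Hence

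$$|b_n^\ell|\le C^n\ell^{n-1}|z|^n,\qquad|\partial_\ell b_n^\ell|\le e^{-3\ell}(C\ell|z|)^n. \tag{12}$$

The same bounds hold in every finite volume. The limits $\ell\to\infty$ and $\Lambda\to\mathbb R^3$ therefore commute, and $b_n=\lim_\ell b_n^\ell$ exists. So does $B_n$, which is a polynomial in the coefficients of $b_2,\dots,b_n$. For $|z|\le\delta/\ell$ the reference pressure is the convergent sum $P_\ell=\sum b_n^\ell$.

For the existence of $P$ we use Griffiths' device [11]. By (9), $0\le P_\Lambda\le C$. Fill a large cube with copies of a cube $\Lambda'$ of side $L$, separated by corridors of width 1, and take the product of their Gibbs states as a trial state.

For fixed positions, $S_i^\pm$ has zero mean in each factor. The resonance interaction between different copies therefore has zero mean. The other interactions between copies contribute at most $CL^2$ per copy, because the hard core bounds the density. Thus
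$$\liminf_\Lambda P_\Lambda\ge\frac{L^3P_{\Lambda'}-CL^2}{(L+1)^3}.$$
Taking the upper limit in $L$ proves convergence.

For positive activities with $|z|\le\delta/\ell$ we have

$$|P-P_\ell|\le Ce^{-3\ell}. \tag{13}$$

The upper bound on $P$ follows from (8), integrated over $s>\ell$, and from $N\le C|\Lambda|$. For the lower bound, the Peierls–Bogoliubov inequality reduces the problem to the reference mean of $\sum_{i\ne j}J^>(R_{ij})S_i^+S_j^-$. By (10) and the Lemma, this mean equals
$$\sum_n\frac1{n!}\int_{\Lambda^n}\sum_{i\ne j}J^>(R_{ij})\,u_\ell(\{1,\dots,n\};S_i^+,S_j^-),$$
which is at most $Ce^{-3\ell}|\Lambda|$ in modulus.

By (12), the reference densities are $z_\nu\partial_\nu P_\ell=z_\nu[1+O(\ell|z|)]$. After rescaling $z$ by $\ell$, the inverse function theorem gives an analytic inverse for densities of modulus at most $\delta/\ell$. There the reference pressure, as a function of the densities, is $\pi_\ell=\sum B_n^\ell\rho^n$. It is bounded and has bounded gradient. The chain rule and (12) give $|\partial_\ell\pi_\ell|\le Ce^{-3\ell}$. Cauchy's estimates then yield

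$$|B_n^{\ell=1}|\le C^n,\qquad|\partial_\ell B_n^\ell|\le e^{-3\ell}(C\ell)^n. \tag{14}$$

Now choose $\ell=\delta'/|z|$, with $\delta'$ a sufficiently small constant. The function $P$ is convex in $(\ln z_0,\ln z_1,\varepsilon)$, and $(\rho c_0,\rho c_1,-\langle\varphi\rangle)$ is a subgradient of it. In a fixed neighbourhood in these variables, (13) holds and $P_\ell$ has bounded second derivatives.

Difference quotients with step $e^{-3\ell/2}$ show that this subgradient equals $\nabla P_\ell+O(e^{-3\ell/2})$. Consequently $\rho$ is comparable to $|z|$, the product $\ell\rho$ is comparable to $\delta'$, and $\beta p=\pi_\ell+O(e^{-3\ell/2})$ at the true densities. Finally,

$$\pi_\ell-\sum_{n<M}B_n\rho^n=\sum_{n\ge M}B_n^1\rho^n+\int_1^\ell ds\sum_{n\ge M}\partial_sB_n^s\,\rho^n-\int_\ell^\infty ds\sum_{n<M}\partial_sB_n^s\,\rho^n.$$

The first sum is at most $(C\rho)^M$. By (14), both integrands are at most $e^{-3s}(Cs\rho)^M$: in the first integral $s\rho$ is small, and in the second it is bounded below. Also $e^{-3\ell/2}\le M!\,\ell^{-M}\le C^MM!\rho^M$. This proves (4) for the pressure.

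The function $-\partial_\varepsilon P_\ell$ obeys the same bounds as $P_\ell$, by Cauchy's estimate in $\varepsilon$. The same argument applied to it proves (4) for $\langle\varphi\rangle$. ∎

For *Theorem 2* we first work with activities. Fix $c_0,c_1$ and let $z_\nu=c_\nu e^{\zeta_\nu/n}$, with complex $|\zeta_\nu|\le Z$. Constants may now depend on $Z$ and on the concentrations. We shall prove that, uniformly in $\zeta$,

$$b_n(z)=\frac{e^{3\kappa}}{6\pi^2}(-A)^n(n-1)!\,\Big[e^{(\chi_0\zeta_0+\chi_1\zeta_1)/\chi}+o(1)\Big],\qquad\kappa=1-\gamma_E-\frac{\Theta_0}{g\chi^2}, \tag{15}$$

where $\Theta_0$ is given in (18) below. Note that $A=g\chi/3$.

Take $\ell=5\ln n$. Expand the Boltzmann factor of $n$ atoms in the Dyson series in $\sum_{i\ne j}J^>(R_{ij})S_i^+S_j^-$, insert (10), and collect the connected terms. This gives

$$b_n=\sum_{V\ge1}\sum_{m\ge0}\frac{(-1)^m}{V!\,m!}\sum_G[\xi^n]\,\mathcal A_G(\xi). \tag{16}$$

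Here $[\xi^n]$ extracts the coefficient of $\xi^n$, and $G$ runs over connected directed multigraphs with $V$ numbered vertices and $m$ numbered lines. The amplitude $\mathcal A_G$ is formed as follows.

- A vertex is a cluster of $k\ge1$ atoms, with weight $\xi^ku_\ell/k!$.
- A line has a time $t\in[0,1]$. It inserts $S_i^+$ into the cluster at its head and $S_j^-$, $j\ne i$, into the cluster at its tail, both at time $t$. It carries the factor $J^>(R_{ij})$.
- One sums over cluster sizes and points of attachment, and integrates over all times and all positions but one.

The estimates below show absolute convergence, which justifies taking the infinite-volume limit term by term.

By the Lemma, each vertex has equally many incoming and outgoing lines. The graphs with $V=1$, $m\le1$ contribute $O((C\ell)^n)$, which is negligible in (15). The others are rings, with $m=V\ge2$, or have $r=m-V\ge1$.

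We need precise information on *vertices with two legs*. Such a vertex with $k$ atoms defines a measure $\Pi_k$ in the separation of its legs. It depends on their time difference modulo 1. Let $\|\Pi_k\|$ be its integral over positions and time with $u_\ell$ replaced by $|u_\ell|$. Let $\hat\Pi_k(\mathbf q,\omega)$, $\omega\in2\pi\mathbb Z$, be its Fourier transform.

For one atom, $\Pi_1$ is a point mass at zero separation with weight $\Gamma(t)=z_0^tz_1^{1-t}$. Hence

$$\hat\Pi_1=\frac{z_0-z_1}{\ln(z_0/z_1)+i\omega},\qquad\hat\Pi_1|_{\omega=0}=\mathcal L(z_0,z_1)=:\chi_z,\qquad\|\Pi_1\|\le\bar\chi:=\chi e^{Z/n}.$$

For two atoms at distance $R\ge1$, the first-order Dyson term gives

$$u_\ell\big(\{1,2\};S_i^+(t),S_j^-(0)\big)=-(1-\delta_{ij})J^<(R)\,(\Gamma*\Gamma)(t)+O(R^{-6}),$$

where the convolution is on the time circle. Therefore $\|\Pi_2\|\le\bar\chi^2g\ell+C$. By dominated convergence, uniformly for $q\le e^{-n/20}$,

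$$\hat\Pi_2(\mathbf q,0)=-\chi_z^2\int_{R\ge1}J^<\,d\mathbf R+\Theta_0+o(1). \tag{17}$$

The dependence on $\mathbf q$ here is $O(qe^\ell)$.

To evaluate $\Theta_0$, note that $S_1^++S_2^+$ leads from the ground state to the symmetric singly excited state, and from there to the doubly excited state. Both matrix elements are $\sqrt2$. Subtracting the disconnected part, which equals $\chi$, we obtain

$$\Theta_0=-\frac{4\pi}3\chi+\int_{R\ge1}\Big\{e^{-\varepsilon\varphi}\big[\mathcal L(c_0^2e^W,c_0c_1e^{-J})+\mathcal L(c_0c_1e^{-J},c_1^2e^{-W})\big]-\chi+\chi^2J\Big\}d\mathbf R. \tag{18}$$

For every $k$, the Lemma bounds the total variation of $\Pi_k$ by $C^k\ell^{k-1}$ at each time. Consequently there is a constant $C_1$ such that

$$\sum_k\xi^k\|\Pi_k\|\le\bar\chi\xi\,\big[1+g\bar\chi\xi(\ell+C_1)\big]\qquad\text{for }0<\xi\le\frac1{g\chi\ell^2}. \tag{19}$$

Consider now *graphs with $r\ge1$*. Write each line as $\int_\ell^\infty j_s\,ds$ and single out the line with the largest scale $s$. There are $m\le n+r$ choices for it.

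As many lines enter any set of vertices as leave it, so no line is a bridge. There is thus a spanning tree that avoids the chosen line. Bound this line by $Ce^{-3s}$, and each of the other $r$ lines outside the tree by $Ce^{-3\ell}=Cn^{-15}$.

The position integrals now factorize along the tree, and each of its $V-1$ lines gives $g(s-\ell)$. Assign one such factor to every vertex except one vertex with more than two legs. For rings, the same procedure shows absolute convergence.

The resulting majorant has nonnegative coefficients in $\xi$. Its $n$th coefficient is therefore at most $\xi^{-n}$ times its value at any $\xi>0$. For each $s$ choose

$$\xi^{-1}=(1+1/n)\,g\bar\chi\,\big[\max(s,\ell^2)+C_1\big].$$

With $x=g\bar\chi\xi$ we have $x(s+C_1)\le n/(n+1)$. By (19), a two-leg vertex together with its assigned factor contributes at most

$$\frac{(s-\ell)x}{1-(\ell+C_1)x}\le\frac n{n+1}. \tag{20}$$

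A vertex with $p>2$ legs contributes at most $Cn^p$, whatever the times. Indeed, its legs can be attached in at most $n^p$ ways, the sum of (11) over its size is at most $C\xi$, and both $\xi$ and $(s-\ell)\xi$ are bounded.

Replace every maximal chain of two-leg vertices by a single line. This leaves a skeleton with $V'$ vertices and $m'=V'+r$ lines. Each skeleton vertex has at least four legs, so $V'\le r$ and $m'\le2r$. Also $V'\le n$.

A numbered skeleton with given chain lengths corresponds to $V!\,m!/(V'!\,m'!)$ numbered graphs. The sum in (16) thus becomes a sum over skeletons, with weight $1/(V'!\,m'!)$, and over chain lengths. We bound three factors:

- There are at most $n^{2m'}$ skeletons.
- Their legs give a factor $n^{2m'}$.
- Each chain gives at most $\sum_j(n/(n+1))^j=n+1$. This follows from (20) on integrating the times along the chain one after another.

The total contribution of the graphs with $r\ge1$ is therefore at most

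$$C\sum_{r\ge1}(n+r)\big(Cn^{10}n^{-15}\big)^r\int_\ell^\infty e^{-3s}\xi^{-n}ds\le Cn^{-4}A^nn!. \tag{21}$$

We used $\int_0^\infty e^{-3s}(s+C_1)^nds\le e^{3C_1}n!/3^{n+1}$. The range $s\le\ell^2$ gives only $(C\ell^2)^n$. The bound (21) is negligible in (15).

It remains to evaluate *the rings*. There are $V!\,(V-1)!$ numbered rings of length $V$. Fourier transformation gives their sum as

$$\sum_\omega\int\frac{d\mathbf q}{(2\pi)^3}\,[\xi^n]\sum_{V\ge2}\frac{(-y\hat\Pi)^V}V, \tag{22}$$

where
$$\hat\Pi=\sum_k\xi^k\hat\Pi_k,\qquad y=\hat J^>(q)=g\int_\ell^\infty \exp(-q^2e^{2s}/4)\,ds.$$
Put $\lambda=\ln(1/q)$. Then $0\le y\le g\max(\lambda,0)+C$ and $\int y^2d\mathbf q\le C$.

We first discard two regions. The formula for $\hat\Pi_1$ provides a constant $\vartheta<1$ such that $|\hat\Pi_1|\le\vartheta^2\chi$ for all $\omega\ne0$ and large $n$. Take
$$\xi^{-1}=\vartheta\chi(y+C_2\ell)\ \ (\omega\ne0),\qquad \xi^{-1}=2\chi(y+C_2\ell)\ \ (\omega=0).$$
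If $C_2$ is large, $y\sum_k\xi^k|\hat\Pi_k|$ stays below a constant smaller than 1. The coefficient in (22) is then at most $C\xi^{-n}y^2(\sum_k\xi^k|\hat\Pi_k|)^2$. Parseval's identity in time and Minkowski's inequality bound the sum of the last factor over $\omega$ by a constant.

The terms with $\omega\ne0$ consequently give at most

$$(C\ell)^n+C(\vartheta g\chi)^n\int_0^\infty e^{-3\lambda}(\lambda+C\ell)^{n+2}d\lambda\le n^C\vartheta^nA^nn!.$$

The region $\omega=0$, $\lambda\le n/20$ gives at most $C(0.3An+C\ell)^n$. Both are negligible, the second because $0.3<1/e$.

In the remaining region, $\omega=0$ and $\lambda\ge n/20$, we have $y\ge n/C$. Uniformly there,

$$y+\int_{R\ge1}J^<\,d\mathbf R=g\int_q^\infty\frac{\sin x}{x^2}\,dx+o(1)=g(\lambda+1-\gamma_E)+o(1). \tag{23}$$

The first equality holds because the left side differs from the transform of $J\mathbf 1_{R\ge1}$ by $O(qe^\ell+e^{-3\ell})$.

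On the disc $|\xi|\le\delta/\ell$ we have $\hat\Pi=\chi_z\xi+\hat\Pi_2\xi^2+O(\ell^2|\xi|^3)$, and $|\hat\Pi/(\chi_z\xi)-1|\le1/10$ for small $\delta$. By Rouché's theorem, $1+y\hat\Pi$ has exactly one zero $\xi_*$ in this disc, and $|\xi_*|\le C/y$. Substituting the expansion and using (17) and (23), we find

$$-\frac1{\xi_*}=y\chi_z-\frac{\hat\Pi_2}{\chi_z}+O\Big(\frac{\ell^2}y\Big)=g\chi_z\big[\lambda+\kappa+o(1)\big].$$

The auxiliary scale $\ell$ has cancelled.

The quotient $(1+y\hat\Pi)/(1-\xi/\xi_*)$ is analytic in the disc and lies within $1/2$ of 1 on its boundary, hence also inside. Its logarithm therefore has $n$th coefficient $O((C\ell)^n)$. The sum over $V$ in (22) equals $y\hat\Pi-\ln(1+y\hat\Pi)$, so its $n$th coefficient is $\xi_*^{-n}/n+O(y(C\ell)^n)$.

Up to negligible terms, (22) is thus

$$\frac{(-g\chi_z)^n}{2\pi^2n}\int_{n/20}^\infty e^{-3\lambda}\lambda^n\Big(1+\frac{\kappa+o(1)}\lambda\Big)^nd\lambda.$$

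The weight $e^{-3\lambda}\lambda^n$ has total mass $n!/3^{n+1}$ and concentrates at $\lambda/n=1/3$. The last factor is bounded on the range of integration and tends to $e^{3\kappa}$ where the weight concentrates. Since $(\chi_z/\chi)^n\to e^{(\chi_0\zeta_0+\chi_1\zeta_1)/\chi}$, this proves (15).

The last step is *the passage from activities to densities*. For one variable, inversion of factorially divergent series is treated in [12]. Here there are two variables and the growth rate depends on their ratio, so we give the argument.

Let $M=\lceil n/2\rceil$. Let $f_M$ and $z_\nu=\rho c_\nu e^{\gamma_\nu(\rho)}$ be the free energy and the activities for the polynomial $\sum_{m\le M}b_m$. Switching on the terms with $m>M$ changes $\gamma$ by $O(\rho^M)$. By the variation rule following (3), their effect on $f$ is linear up to $O(\rho^{2M+1})$. Hence, exactly,

$$\frac{B_n}{n-1}=[\rho^n]f_M-\sum_{m=M+1}^n[\rho^{n-m}]\,b_m\big(ce^{\gamma(\rho)}\big). \tag{24}$$

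The functions $\gamma_\nu$ solve

$$\gamma_\nu=\ln\Big[1-\frac1{c_\nu}\sum_{m=2}^M\rho^{m-1}\partial_{\gamma_\nu}b_m(ce^\gamma)\Big]. \tag{25}$$

For $|\gamma_\nu|\le Z/n$ and $m\le n$, (15) gives $|b_m(ce^\gamma)|\le CA^m(m-1)!$. By Cauchy's estimate, each derivative in $\gamma$ costs a factor $Cm$.

Let $|\rho|\le4/(An)$. For $m\le M$ we have $m!(4/n)^m\le e\sqrt m\,(4m/en)^m$, and $4m/en\le3/4$ when $n$ is large. The terms with $m\ge3$ in (25), and their derivatives, therefore sum to $O(n^{-2})$.

Choose $Z>4\max_\nu|\partial_\nu b_2(c)|/A$. For large $n$, (25) is then a contraction on $|\gamma_\nu|\le Z/n$. Its solution is analytic in $|\rho|\le4/(An)$ and satisfies

$$\gamma_\nu=-\rho\,\partial_\nu b_2(c)+O(n^{-2}).$$

The function $f_M-\sum_\nu\rho c_\nu\ln\rho c_\nu$ is analytic and bounded in this disc. Thus $[\rho^n]f_M=O((An/4)^n)$, which is negligible.

The term $m=n-k$ in (24) is at most
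$$CA^{n-k}(n-k-1)!\,(An/4)^k\le C2^{-k}A^n(n-1)!.$$
For fixed $k$, put $\rho=x/n$ and apply (15). After division by $e^{3\kappa}(-A)^n(n-1)!/(6\pi^2)$, this term tends to

$$\frac1{k!}\Big(\frac\Delta{A\chi}\Big)^k,\qquad\Delta=\sum_\nu\chi_\nu\,\partial_\nu b_2(c).$$

Dominated convergence gives

$$B_n=-\frac{e^{3-3\gamma_E}}{6\pi^2}\,e^{-(\Theta_0-\Delta)/(A\chi)}(-A)^nn!\,[1+o(1)]. \tag{26}$$

Finally,

$$b_2(z)=\frac12\int\Big[\mathbf 1_{R\ge1}e^{-\varepsilon\varphi}\big(z_0^2e^W+2z_0z_1\cosh J+z_1^2e^{-W}\big)-(z_0+z_1)^2\Big]d\mathbf R. \tag{27}$$

The core terms in $\Theta_0$ and $\Delta$ cancel, and
$$\Theta_0-\Delta=\int_{R\ge1}\big(e^{-\varepsilon\varphi}D+\chi^2J\big)\,d\mathbf R.$$
At $\varepsilon=0$ this is $\Theta$. Since $6\pi^2=36\pi v$ in our units, (26) becomes (6). As (26) is uniform in complex $|\varepsilon|\le1$, it may be differentiated at $\varepsilon=0$, which gives (7). ∎

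Let us compare these results with the low-order theory. The coefficient $B_2=-b_2(c)$ given by (27) is exactly that of [2]. In the dimensionless variables of that paper, $a=d^2/[\sigma^3(E_1-E_0)]$, $\tau=1/[\beta(E_1-E_0)]$ and $\eta=\rho v$, the ratio of successive terms at large order is

$$\frac{B_{n+1}\rho}{B_n}\sim-\,n\,\frac{a\eta}\tau\,\frac{c_0-c_1}{\ln(c_0/c_1)}.$$

The terms eventually alternate in sign. At low density they decrease until $n\approx\tau/(a\chi\eta)$ and grow afterwards. For all large $M$ we have $|B_M|\rho^M\ge C^{-1}e^{-1/(A\rho)}$, so of two consecutive truncations at least one has an error of at least half this size. The exponential form of the error in Theorem 1 is therefore the natural limit of the series, although our constant in the exponent is not optimal. Since $D(R)\sim-\chi^2J(R)$ at large $R$, formula (7) shows that the series for the pair distribution function diverges as well.

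The dependence on the concentration of excited atoms is singular. At $c_1=0$ the resonance term drops out and the virial series converges at small density [4]. For any $0<c_1<1$ it diverges. The rate $A$ is largest at $c_1=1/2$ and vanishes only as $1/\ln(1/c_1)$ when $c_1\to0$. It depends neither on the atomic radius nor on the van der Waals forces, which enter (6) only through the prefactor.

The dominant wave numbers at order $n$ are exponentially small, $\ln(1/q)\approx n/3$. Formula (6) thus relies on the isotropic, unretarded $R^{-3}$ law adopted in [2]. It makes no claim about orientation-dependent or retarded couplings, or about the non-additive corrections omitted in (1). Whether the Borel sum of the series equals the pressure is also left open.

In summary, for the partially excited gas (1) the cluster expansion has been extended from three-atom groups to groups of any size. All its coefficients are finite, and its truncations approximate the true pressure and pair distribution with the remainder (4). The full series has zero radius of convergence, and its large-order behaviour (6), (7) is determined explicitly by one-atom and two-atom data.
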